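\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pNP}{\widehat p^{\,\mathrm{NPMLE}}}
\newcommand{\pPI}{\widehat p^{\,\mathrm{PI}}}

\begin{document}

\title{A Short Proof of the Optimality of Non-Parametric Maximum Likelihood for Distribution Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

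\begin{abstract}
Han, Niles-Weed, Shen and Wu showed that an empirical Bayes rule built on the non-parametric maximum likelihood estimator (NPMLE) learns a distribution on $k$ symbols from $\Poi(n)$ samples with Kullback--Leibler regret $O((n^{-2/3}\wedge k/n)\log^{14}(nk))$ against the best permutation-invariant oracle. We give a short, self-contained proof, which also lowers the exponent $14$ to $10$. We cut the possible counts into blocks. On each block, both the oracle's estimate and the square root of any Poisson mixture are described, up to negligible error, by polynomials of logarithmic degree. One variance calculation in a finite-dimensional linear space then does the work of the covering numbers and of the information-theoretic analysis of permutation mixtures.
\end{abstract}

\tableofcontents

\section{Introduction}

A sample from a large alphabet, such as the words of a language or the species in a habitat, shows most symbols a few times or not at all. Empirical frequencies then estimate the underlying probabilities badly, and the usual remedy since Good \cite{Goo53} has been to let the symbols borrow strength from one another. Orlitsky and Suresh \cite{OS15} proposed to judge such a method instance by instance, against an oracle that is told the probabilities but not which symbol carries which. With $n$ samples and $k$ symbols, they showed that every estimator loses about $n^{-2/3}\wedge k/n$ to this oracle on some instance. Han, Niles-Weed, Shen and Wu \cite{HNSW25} attained this rate, up to logarithms, by combining Robbins's empirical Bayes method \cite{Rob56} with the NPMLE of Kiefer and Wolfowitz \cite{KW56}.

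Their proof is long and rests on two other substantial papers. From Shen and Wu \cite{SW22} it takes a Hellinger rate for the NPMLE, a covering bound for regularized Bayes rules, and an inequality that converts Hellinger distance into regret. From Han and Niles-Weed \cite{HN24} it takes a $\chi^2$ bound for permutation mixtures, which enters through a noisy interpolation and a chain of entropy inequalities.

This paper proves the theorem without these ingredients. Besides the existence and uniqueness of the NPMLE, we quote only three textbook facts: the Poisson Chernoff bound, Cauchy's estimates, and Markov's inequality for the derivative of a polynomial.

\subsection{Preliminaries}

Let $n\ge1$ and $k\ge2$; for $k=1$ there is nothing to estimate. Let $\Delta_k$ be the set of probability vectors on $[k]=\{1,\dots,k\}$. For an unknown $p^\star\in\Delta_k$ we observe independent counts $N_i\sim\Poi(np_i^\star)$, $i\in[k]$. An estimator $\widehat p=\widehat p(N)\in\Delta_k$ has risk
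\[
r_n(p^\star,\widehat p)=\E\,\KL(p^\star\|\widehat p),\qquad \KL(p\|q)=\sum_{i=1}^k p_i\log\frac{p_i}{q_i}.
\]
It is \emph{permutation-invariant} (PI) if permuting the counts permutes its output in the same way. The \emph{PI oracle} $\pPI$ is the PI estimator of least risk at the given $p^\star$, and the \emph{regret} of $\widehat p$ is
\[
\Reg(\widehat p)=\sup_{p^\star\in\Delta_k}\big[r_n(p^\star,\widehat p)-r_n(p^\star,\pPI)\big].
\]

\subsection{NPMLE-based estimator}

Write $f_\theta(y)=e^{-\theta}\theta^y/y!$ for $y\in\Z_+=\{0,1,\dots\}$. A prior $G$ on $\R_+$ determines a mixture and a posterior mean,
\[
f_G(y)=\int f_\theta(y)\,G(d\theta),\qquad \theta_G(y)=(y+1)\frac{f_G(y+1)}{f_G(y)}.
\]
The NPMLE $\widehat G$ maximizes $\sum_i\log f_G(N_i)$ over all priors. The maximizer exists and is unique \cite{Sim76}, so it is a symmetric function of the counts. For $\tau>0$, the estimator of \cite{HNSW25} is the probability vector
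\[
\pNP_i\propto\theta_{\widehat G}(N_i)+\tau\one\{N_i=0\}.
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $C_0\ge1$ and $\tau=k^{-C_0}$,
\[
\Reg(\pNP)\le C\,C_0\Big(n^{-2/3}\wedge\frac kn\Big)\log^{10}(nk).
\]
\end{theorem}

Since $\log(nk)\ge\log2$, this implies \cite[Theorem 1.1]{HNSW25}, where the exponent is $14$. The constant there also depends on $C_0$; see Propositions 2.3 and 2.4 of that paper. Some dependence is unavoidable, because the regret does not vanish at $\tau=0$ \cite[Appendix C]{HNSW25}.

\subsection{Discussion}

The closest earlier work is \cite{HNSW25}, and we keep its outer frame. We relabel the symbols at random, as in Greenshtein and Ritov \cite{GR09}. We pass through a separable oracle, treat small counts with the natural oracle of \cite{OS15}, and obtain $k\wedge n^{1/3}$ by counting the occupied cells of a quadratic grid. What changes is the proof of the two estimates inside this frame. The following work is also related.

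\begin{itemize}
\item Regret is usually deduced from Hellinger distance by the recursion of Jiang and Zhang \cite{JZ09}, adapted to the Poisson model in \cite{SW22}. The idea of using polynomial approximation and a derivative inequality instead is due to Chen and Wu \cite{CW26}, who treat Gaussian mixtures in weighted $L_2$ norms. Section~\ref{sec:markov} is a local Poisson version of their idea. Because it works with square roots, the classical unweighted inequality suffices.

\item Piecewise polynomials are an established tool in density estimation \cite{CDSS14}, and our Hellinger bound starts from the standard basic inequality for maximum likelihood \cite{vdG00}. We do not seek sharp logarithms; for these, in the Gaussian model, see \cite{CW26,HM26,WL26}.

\item Liang and Han \cite{LH25} sharpen the comparison between the PI and separable oracles under squared loss by refining the bounds of \cite{HN24}. Our comparison uses no divergence between joint laws. It rests on Lemma~\ref{lem:swap}, for which we know no earlier source.

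\item Lemma~\ref{lem:npmle} is the Poisson form of an argument in \cite{JZ09}; compare \cite{SW22}. Lemma~\ref{lem:proj} is the familiar least-squares calculation, in the offset form used in \cite{LRS15}. Both are proved below.
\end{itemize}

\subsection{Proof techniques}

Let $L\asymp\log(nk)$. A count near a large number $b$ comes, with high probability, from a rate $\theta=b+O(\sqrt{bL})$. For such rates, $f_\theta(b+x)/f_\theta(b)$ is a known function of $x$ times $e^{xz}$, where $z=\log(\theta/b)=O(\sqrt{L/b})$. On a block of about $\sqrt{b/L}$ consecutive counts the exponent $xz$ is therefore small. We use this fact twice.

\subsubsection{The NPMLE against a separable oracle}

A mixture of the functions $e^{xz}$ has positive real part on a complex disc much larger than the block. Its square root is thus analytic there, and on the block it is exponentially close to a polynomial of degree less than $L$. So the square roots of all Poisson mixtures lie near one low-dimensional \emph{linear} space, and the Hellinger error of the NPMLE can be bounded as in linear regression. The error of the Bayes rule is essentially a discrete derivative of the same polynomial, and Markov's inequality controls it.

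\subsubsection{The separable oracle against the PI oracle}

We strengthen the PI oracle by telling it which rates landed in each block. Within a block, its posterior for the matching $\sigma$ of counts to rates is proportional to $\exp(\sum_i x_iz_{\sigma(i)})$. A short induction, using one transposition per step, shows that its estimates are exponentially close to the values of a single polynomial of degree less than $L$. The oracle thus has only $L$ degrees of freedom per block with which to beat a separable rule, and the same regression calculation bounds its gain.

\section{Regret analysis of the NPMLE: Proof of Theorem~\ref{thm:main}}

From now on $\lesssim$ and $O(\cdot)$ hide only absolute constants. We fix $p^\star$ and write
\[
\theta_j^\star=np_j^\star,\qquad \widehat\theta=\theta_{\widehat G},\qquad L=\lceil10\log_2(nk)\rceil,\qquad \eta=\sqrt{k2^{-L}}\le(nk)^{-4}.
\]
We also put $d(s,t)=s\log(s/t)-s+t$, with $d(0,t)=t$, and $d(s,0)=\infty$ for $s>0$.

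\subsection{An instance-wise regret bound}

\begin{theorem}\label{thm:general}
Let $m$ be the number of distinct integers among $\lfloor\sqrt{\theta_j^\star}\rfloor$, $j\in[k]$. For $0<\tau\le1/k$,
\[
r_n(p^\star,\pNP)-r_n(p^\star,\pPI)\lesssim\frac mn\,L^9\log\frac n\tau.
\]
\end{theorem}

Clearly $m\le k$. Also $n=\sum_j\theta_j^\star\ge\sum_{r=0}^{m-1}r^2\ge(m-1)^3/3$, so $m\lesssim n^{1/3}$. For $\tau=k^{-C_0}$ we have $\log(n/\tau)\le C_0\log(nk)$. Hence Theorem~\ref{thm:general} implies Theorem~\ref{thm:main}.

\subsection{Proof outline of Theorem~\ref{thm:general}}

We reduce the theorem to two propositions, using the elementary lemmas of Section~\ref{sec:aux}.

\paragraph{Blocks.}
Starting from $b=0$, cut $\Z_+$ into consecutive blocks
\[
B=\{b,\dots,b+\ell-1\},\qquad \ell=\max\Big\{1,\Big\lfloor\tfrac1{64}\sqrt{b/L}\Big\rfloor\Big\}.
\]
The letters $b$ and $\ell$ always refer to the block under discussion. A block is a \emph{singleton} if $\ell=1$, and \emph{long} otherwise. Since $\sqrt{b/L}<128\ell$ and $\ell\le1+\sqrt b$, every block satisfies
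\begin{equation}\label{eq:size}
b+\ell\lesssim L\ell^2,\qquad L^{-1/2}\lesssim\sqrt{b+\ell}-\sqrt b\le1.
\end{equation}
Define
\[
B^+=B\cup\{b+\ell\},\qquad W_B=\{\theta\ge0:|\sqrt\theta-\sqrt b|\le2\sqrt L\},\qquad J_B=\{j:\theta_j^\star\in W_B\}.
\]
Rates outside the window $W_B$ hardly matter: by \eqref{eq:size} and Lemma~\ref{lem:basic}(b),
\begin{equation}\label{eq:tail}
y\in B^+,\ \theta\notin W_B\quad\Longrightarrow\quad|\sqrt y-\sqrt\theta|>\sqrt L\quad\Longrightarrow\quad kf_\theta(y)\le\eta^2.
\end{equation}
For a long block, $\theta\in W_B$ and $x\in\{0,\dots,\ell\}$, put $z(\theta)=\log(\theta/b)$ and $w(x)=\prod_{r=1}^x\frac b{b+r}$. Then
\begin{equation}\label{eq:tilt}
f_\theta(b+x)=f_\theta(b)\,w(x)\,e^{xz(\theta)},\qquad e^{-1}\le w(x)\le1,\qquad|z(\theta)|\le\frac1{8\ell}.
\end{equation}
The two bounds follow from $\ell^2\le b$ and from $|z(\theta)|\le4|\sqrt{\theta/b}-1|\le8\sqrt{L/b}$.

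Call $B$ \emph{active} if $J_B\ne\emptyset$. In that case $\sqrt b\le\sqrt n+2\sqrt L$, and $\sqrt b$ is within $2\sqrt L+1$ of one of the $m$ integers in Theorem~\ref{thm:general}. By the spacing in \eqref{eq:size},
\begin{equation}\label{eq:active}
\text{there are $O(mL)$ active blocks, and each has $b+\ell\lesssim nk$.}
\end{equation}

\paragraph{A stronger oracle.}
Let $Y_j\sim\Poi(\theta_j^\star)$ be independent, and let $\pi$ be an independent uniform permutation of $[k]$. From now on the data are relabeled:
\[
(\theta_i,N_i)=(\theta^\star_{\pi(i)},Y_{\pi(i)}).
\]
This does not affect $\widehat G$, and every PI estimator $q$ has risk $\E\,\KL(\theta/n\|q(N))$. Let $\cF$ be the $\sigma$-field generated by $N$ and the sets $\{j:Y_j\in B\}$, over all blocks $B$. The \emph{block oracle} is
\[
T_i=\E[\theta_i\mid\cF],\qquad\text{so that}\quad\sum_iT_i=n.
\]
Let $\cE$ be the event that $\{j:Y_j\in B\}\subseteq J_B$ for every $B$. It belongs to $\cF$, and on $\cE$ all counts lie in active blocks. By \eqref{eq:tail} and Lemma~\ref{lem:basic}(b),
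\begin{equation}\label{eq:good}
\Prob(\cE^c)\le\sum_j\Prob\Big(\big|\sqrt{Y_j}-\sqrt{\theta_j^\star}\big|>\sqrt L\Big)\le2\eta^2.
\end{equation}

\paragraph{A local separable oracle.}
Let $\nu_B=\sum_{j\in J_B}f_{\theta_j^\star}$. For $y\in B$, define $\bar\theta(y)$ by
\begin{equation}\label{eq:sep}
\nu_B(y)\,\bar\theta(y)=\sum_{j\in J_B}\theta_j^\star f_{\theta_j^\star}(y)=(y+1)\,\nu_B(y+1).
\end{equation}
If $\nu_B(y)=0$, all three expressions vanish and we set $\bar\theta(y)=b$. In either case $\bar\theta(y)\in W_B$.

\paragraph{Decomposition of the regret.}
Conditioning on $\cF$ shows that every PI estimator $q$ satisfies
\[
r_n(p^\star,q)=\E\,\KL(\theta/n\,\|\,T/n)+\E\,\KL(T/n\,\|\,q).
\]
The first term is at most $\log k$ and does not depend on $q$, and the second is nonnegative. Put $\widetilde\theta_i=\widehat\theta(N_i)+\tau\one\{N_i=0\}$. Applying the identity to $\pNP$ and $\pPI$, and then $\log u\le u-1$ to $u=\sum_i\widetilde\theta_i/n$, we get
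\[
r_n(p^\star,\pNP)-r_n(p^\star,\pPI)\le\E\,\KL(T/n\,\|\,\pNP)\le\frac1n\,\E\sum_id(T_i,\widetilde\theta_i).
\]
We have $T_i\le n$, and Lemma~\ref{lem:npmle} gives $\widetilde\theta_i\ge\tau/e$. So Lemma~\ref{lem:basic}(a) yields
\[
\sum_id(T_i,\widetilde\theta_i)\lesssim\log(n/\tau)\,R,\qquad R=\sum_i\Big(\sqrt{T_i}-\sqrt{\widetilde\theta_i}\Big)^2.
\]
Lemma~\ref{lem:npmle} also gives $R\le n+\sum_i\widetilde\theta_i\le n+1+2k\log k+2\sum_iN_i$. Hence $\E R^2\lesssim(nk)^4$, and $\E[R\one_{\cE^c}]\lesssim1$ by Cauchy--Schwarz and \eqref{eq:good}. On $\cE$ we pass from $T_i$ to $\widetilde\theta_i$ through $\bar\theta(N_i)$ and $\widehat\theta(N_i)$. The squares of the last step sum to at most $k\tau\le1$. Therefore
\begin{equation}\label{eq:decomp}
r_n(p^\star,\pNP)-r_n(p^\star,\pPI)\lesssim\frac{\log(n/\tau)}n\big(1+(\mathrm I)+(\mathrm{II})\big),
\end{equation}
where
\[
(\mathrm I)=\E\Big[\one_\cE\sum_i\Big(\sqrt{\widehat\theta(N_i)}-\sqrt{\bar\theta(N_i)}\Big)^2\Big],\qquad
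(\mathrm{II})=\E\Big[\one_\cE\sum_i\Big(\sqrt{T_i}-\sqrt{\bar\theta(N_i)}\Big)^2\Big].
\]
Theorem~\ref{thm:general} follows from \eqref{eq:decomp} and the next two bounds, proved in Sections~\ref{sec:part1} and~\ref{sec:part2}.

\begin{proposition}\label{prop:one}
$(\mathrm I)\lesssim mL^9$.
\end{proposition}

\begin{proposition}\label{prop:two}
$(\mathrm{II})\lesssim mL^3$.
\end{proposition}

\subsection{Auxiliary results}\label{sec:aux}

\begin{lemma}\label{lem:basic}
\emph{(a)} For $s,t\ge0$ we have $d(s,t)\ge(\sqrt s-\sqrt t)^2$. If $t>0$, then also
\[
d(s,t)\le\big(9+4\max\{0,\log(s/t)\}\big)(\sqrt s-\sqrt t)^2.
\]
\emph{(b)} We have $f_\theta(y)\le e^{-(\sqrt y-\sqrt\theta)^2}$. If $Y\sim\Poi(\theta)$ and $u>0$, then $\Prob(|\sqrt Y-\sqrt\theta|\ge u)\le2e^{-u^2}$.
\end{lemma}

\begin{proof}
(a) The lower bound follows from $\log\sqrt{t/s}\le\sqrt{t/s}-1$, and is trivial if $st=0$. If $s\le4t$, then $d(s,t)\le(s-t)^2/t\le9(\sqrt s-\sqrt t)^2$. If $s>4t$, then $d(s,t)\le s\log(s/t)$ and $s\le4(\sqrt s-\sqrt t)^2$.

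(b) We have $f_\theta(y)=f_y(y)e^{-d(y,\theta)}$. The Chernoff bound \cite[Theorem 5.4]{MU05} states that $e^{-d(t,\theta)}$ bounds $\Prob(Y\ge t)$ for $t>\theta$, and bounds $\Prob(Y\le t)$ for $0\le t<\theta$. Now apply (a).
\end{proof}

Let $\Phi_y=\#\{j:Y_j=y\}$, and call $y$ \emph{observed} if $\Phi_y\ge1$.

\begin{lemma}\label{lem:npmle}
If $y\in B$ is observed, then $|\widehat\theta(y)^{1/2}-y^{1/2}|\le\sqrt{\log k}$ and $\widehat\theta(y)\in W_B$. If also $y\ge1$, then $\widehat\theta(y)\ge1/(ek)$.
\end{lemma}

\begin{proof}
Moving $\widehat G$ toward the point mass at $y$ cannot increase the likelihood. Differentiating gives $\sum_if_y(N_i)/f_{\widehat G}(N_i)\le k$, so $f_y(y)\le kf_{\widehat G}(y)$. The function $\theta\mapsto e^{d(y,\theta)}=f_y(y)/f_\theta(y)$ is convex. Jensen's inequality under the posterior $f_\theta(y)\widehat G(d\theta)/f_{\widehat G}(y)$ therefore gives
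\[
e^{d(y,\widehat\theta(y))}\le f_y(y)/f_{\widehat G}(y)\le k.
\]
The first claim follows from Lemma~\ref{lem:basic}(a), and the second from \eqref{eq:tail} and $\log k\le L$. For $y\ge1$ the display gives $\log(y/\widehat\theta(y))\le1+\log k$, which implies the third.
\end{proof}

For a bounded function $F$ on $[k]\times\Z_+$, write
\[
Z(F)=\sum_j\big(F(j,Y_j)-\E F(j,Y_j)\big),\qquad Q(F)=\sum_j\E\,F(j,Y_j)^2.
\]
The next lemma is the only uniform deviation bound we need.

\begin{lemma}\label{lem:proj}
For a finite-dimensional linear space $\mathcal V$ of such functions and $c>0$, the supremum below is nonnegative and
\[
\E\sup_{F\in\mathcal V}\{Z(F)-c\,Q(F)\}\le\frac{\dim\mathcal V}{4c}.
\]
\end{lemma}

\begin{proof}
Functions with $Q(F)=0$ vanish at every possible value of $(j,Y_j)$, so we may factor them out. Choose a basis $(e_r)$ that is orthonormal for $Q$. Maximizing over each coordinate shows that the supremum equals $\sum_rZ(e_r)^2/(4c)$. By independence, $\E Z(e_r)^2\le Q(e_r)=1$.
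\end{proof}

\section{Proof of Theorem~\ref{thm:general} (Part 1)}\label{sec:part1}

\subsection{Square roots of Poisson mixtures}

\begin{lemma}\label{lem:root}
For every long block and every prior $G$, there is a real polynomial $P$ of degree less than $L$ such that
\[
\big|\sqrt{kf_G(b+x)}-\sqrt{w(x)}\,P(x)\big|\le2\eta,\qquad x=0,\dots,\ell.
\]
\end{lemma}

\begin{proof}
Consider the entire function $M(x)=k\int_{W_B}f_\theta(b)e^{xz(\theta)}\,G(d\theta)$. By \eqref{eq:tail} and \eqref{eq:tilt},
\[
0\le kf_G(b+x)-w(x)M(x)\le\eta^2,\qquad x=0,\dots,\ell,
\]
so the square roots of the two terms differ by at most $\eta$. If $G(W_B)=0$, take $P=0$. Otherwise, on the complex disc $|x|\le8\ell$ we have $|xz(\theta)|\le1<\pi/2$, and hence $\operatorname{Re}M>0$ and $|M|\le ek$. The principal square root of $M$ is therefore analytic on this disc. Let $P$ be its Taylor polynomial at $0$ of degree $L-1$. By Cauchy's estimates, $|\sqrt M-P|\le\sqrt{ek}\sum_{r\ge L}8^{-r}\le\eta$ on $[0,\ell]$.
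\end{proof}

Let $G_k=\frac1k\sum_j\delta_{\theta_j^\star}$, and set
\[
\nu=kf_{G_k},\qquad\widehat\nu=kf_{\widehat G},\qquad v=\sqrt{\widehat\nu}-\sqrt\nu.
\]
Note that $\nu(y)=\E\Phi_y>0$ for all $y$. Norms and inner products below are those of square-summable sequences on $\Z_+$. Thus $\|v\|^2/k$ is the squared Hellinger error of the NPMLE.

\begin{lemma}\label{lem:hell}
$\E[\one_\cE\|v\|^2]\lesssim mL^2$.
\end{lemma}

\begin{proof}
Put $\xi(y)=(\Phi_y-\nu(y))/\sqrt{\nu(y)}$, so that $\E\xi(y)^2\le1$. Both $\nu$ and $\widehat\nu$ have total mass $k$, whence $\langle\sqrt\nu,v\rangle=-\|v\|^2/2$. The likelihood of $\widehat G$ is at least that of $G_k$, so
\begin{equation}\label{eq:basicineq}
0\le\sum_y\Phi_y\log\sqrt{\frac{\widehat\nu(y)}{\nu(y)}}\le\sum_y\Phi_y\frac{v(y)}{\sqrt{\nu(y)}}=\langle\xi,v\rangle-\frac12\|v\|^2.
\end{equation}

Let $A$ be the union of the active blocks. Let $\mathcal U$ be the linear space of sequences $u$ that vanish outside $A$ and, on each active long block, have the form $u(b+x)=\sqrt{w(x)}P(x)$ with $\deg P<L$. This space is not random. By \eqref{eq:active}, $\dim\mathcal U\lesssim mL^2$ and $|A|\lesssim nk$. Lemma~\ref{lem:root}, applied to $\widehat G$ and $G_k$, gives $u\in\mathcal U$ with $|u-v|\le4\eta$ on $A$. In particular $\|u\|^2\le2\|v\|^2+32|A|\eta^2$.

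On $\cE$ no count lies outside $A$, so for $y\notin A$ we have $\xi(y)v(y)=-\sqrt{\nu(y)}\,v(y)\le\nu(y)$. Moreover $\sum_{y\notin A}\nu(y)=\sum_j\Prob(Y_j\notin A)$ is at most the sum in \eqref{eq:good}. Thus on $\cE$, \eqref{eq:basicineq} implies
\[
\frac14\|v\|^2\le\Big(\langle\xi,u\rangle-\frac18\|u\|^2\Big)+4\eta\sum_{y\in A}|\xi(y)|+(4|A|+2)\eta^2.
\]
The bracket equals $Z(F)-Q(F)/8$ for $F(j,y)=u(y)/\sqrt{\nu(y)}$. By Lemma~\ref{lem:proj}, its supremum over $\mathcal U$ has mean at most $2\dim\mathcal U$. The other terms have mean $O(nk\eta)=O(1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:one}}\label{sec:markov}

Markov's inequality \cite[Chapter 4]{DL93} states that a real polynomial $P$ of degree at most $L$ satisfies $\max_{[0,\ell]}|P'|\le(2L^2/\ell)\max_{[0,\ell]}|P|$. We use it in a discrete form.

\begin{lemma}\label{lem:markov}
Let $\ell\ge1$ be an integer, let $\deg P\le L$, and put $\Sigma=\sum_{x=0}^\ell P(x)^2$. For $x=0,\dots,\ell-1$,
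\[
\ell\,P(x)^2\lesssim L^2\Sigma,\qquad\ell^3\big(P(x+1)-P(x)\big)^2\lesssim L^6\Sigma.
\]
\end{lemma}

\begin{proof}
Both bounds are trivial if $\ell\le4L^2$. Otherwise let $H=\max_{[0,\ell]}|P|$. By Markov's inequality, $|P|\ge H/2$ on a subinterval of $[0,\ell]$ of length $\ell/(4L^2)>1$. This subinterval contains at least $\ell/(8L^2)$ integers, so $\ell H^2\le32L^2\Sigma$. This gives the first bound, and the second follows from $|P(x+1)-P(x)|\le2L^2H/\ell$.
\end{proof}

Fix an active block $B$. Let $K=\#\{j\in J_B:Y_j\in B\}$ and $\kappa=\E K=\sum_{y\in B}\nu_B(y)$, and put
\[
\delta=\max_{y\in B\text{ observed}}\Big(\sqrt{\widehat\theta(y)}-\sqrt{\bar\theta(y)}\Big)^2,
\]
with $\delta=0$ if no $y\in B$ is observed. Both $\widehat\theta(y)$ and $\bar\theta(y)$ lie in $W_B$, so $\delta\le16L$. On $\cE$, the counts in $B$ contribute at most
\begin{equation}\label{eq:Kdelta}
K\delta\le2\kappa\delta+16L(K-2\kappa)_+
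\end{equation}
to the sum in (I). If $\kappa=0$ they contribute nothing. Otherwise $(K-2\kappa)_+\le(K-\kappa)^2/(4\kappa)$ and $\Var K\le\kappa$, so the last term of \eqref{eq:Kdelta} has mean at most $4L$. We claim that, for every sample,
\begin{equation}\label{eq:claim}
\kappa\delta\lesssim1+L^7\sum_{y\in B^+}v(y)^2.
\end{equation}
Each integer lies in at most two sets $B^+$. Summing over the $O(mL)$ active blocks and using Lemma~\ref{lem:hell} then gives
\[
(\mathrm I)\lesssim mL^2+L^7\,\E[\one_\cE\|v\|^2]\lesssim mL^9.
\]

It remains to prove \eqref{eq:claim}. Assume $\delta>0$, and let $y=b+x$ attain the maximum. We have $\kappa\lesssim\ell\,\nu_B(y)$, trivially for a singleton and by \eqref{eq:tilt} for a long block. Put $v_B=\sqrt{\widehat\nu}-\sqrt{\nu_B}$. By \eqref{eq:tail}, $|v_B-v|\le\eta$ on $B^+$. From \eqref{eq:sep} and $\widehat\nu(y)\widehat\theta(y)=(y+1)\widehat\nu(y+1)$ we obtain the identity
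\begin{equation}\label{eq:identity}
\Gamma:=\sqrt{\nu_B(y)}\Big(\sqrt{\widehat\theta(y)}-\sqrt{\bar\theta(y)}\Big)=\sqrt{y+1}\;v_B(y+1)-\sqrt{\widehat\theta(y)}\;v_B(y),
\end{equation}
and $\kappa\delta\lesssim\ell\,\Gamma^2$.

\paragraph{Case I: $B$ is a singleton.}
Here $y+1\lesssim L$ and $\widehat\theta(y)\lesssim L$. So \eqref{eq:identity} gives $\Gamma^2\lesssim L(v(y)^2+v(y+1)^2+\eta^2)$, which implies \eqref{eq:claim}.

\paragraph{Case II: $B$ is long.}
By Lemma~\ref{lem:root} there is a polynomial $P$ of degree less than $L$ with
\[
v(b+t)=\sqrt{w(t)}\,P(t)+O(\eta),\qquad t=0,\dots,\ell,
\]
and the same holds for $v_B$. Substitute this in \eqref{eq:identity}. Since $(y+1)w(x+1)=b\,w(x)$, and both $y+1$ and $\widehat\theta(y)$ are $O(nk)$,
\[
\Gamma=\sqrt{w(x)}\Big[\sqrt b\,\big(P(x+1)-P(x)\big)+\Big(\sqrt b-\sqrt{\widehat\theta(y)}\Big)P(x)\Big]+O\big(\sqrt{nk}\,\eta\big).
\]
Now use $b\lesssim L\ell^2$ and $\widehat\theta(y)\in W_B$, then Lemma~\ref{lem:markov}, and finally $w\ge e^{-1}$:
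\begin{align*}
\ell\,\Gamma^2&\lesssim L\ell^3\big(P(x+1)-P(x)\big)^2+L\ell\,P(x)^2+nk\,\ell\eta^2\\
&\lesssim L^7\sum_{t=0}^\ell P(t)^2+nk\,\ell\eta^2
\lesssim L^7\sum_{t=0}^\ell v(b+t)^2+(L^7+nk)\,\ell\eta^2.
\end{align*}
The last term is $O(1)$, because $L^7\lesssim nk$ and $\ell\lesssim nk$. This proves \eqref{eq:claim}.\qed

\section{Proof of Theorem~\ref{thm:general} (Part 2)}\label{sec:part2}

\subsection{Posterior means under a random matching}

In the next lemma, neither the degree nor the error depends on the number $K$ of points. A polynomial of degree less than $s\le0$ is understood to be zero.

\begin{lemma}\label{lem:swap}
Let $x_1,\dots,x_K\in[0,\ell]$, let $z_1,\dots,z_K\in[-\frac1{8\ell},\frac1{8\ell}]$, and let $a_1,\dots,a_K\in[-1,1]$. Draw a permutation $\sigma$ of $[K]$ with probability proportional to $\exp(\sum_ix_iz_{\sigma(i)})$. For every integer $s$ there is a polynomial $P$ of degree less than $s$ such that $|P|\le2$ on $[0,\ell]$ and
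\[
\big|\E\,a_{\sigma(i)}-P(x_i)\big|\le2^{-s}\qquad\text{for all }i\in[K].
\]
\end{lemma}

\begin{proof}
We use induction on $K$, for all $s$ at once. If $K=0$ or $s\le0$, take $P=0$. Otherwise, for $i<K$, exchanging the values $\sigma(i)$ and $\sigma(K)$ multiplies the probability of $\sigma$ by $e^{(x_i-x_K)(z_{\sigma(K)}-z_{\sigma(i)})}$. Therefore
\begin{align*}
\E\,a_{\sigma(i)}&=\E\Big[a_{\sigma(K)}\,e^{(x_i-x_K)(z_{\sigma(K)}-z_{\sigma(i)})}\Big]
=\E\,a_{\sigma(K)}+\sum_{r\ge1}\frac1{r!}\Big(\frac{x_i-x_K}{4\ell}\Big)^rc_r(i),\\
c_r(i)&:=\E\Big[a_{\sigma(K)}\big(4\ell(z_{\sigma(K)}-z_{\sigma(i)})\big)^r\Big].
\end{align*}
Given $\sigma(K)=j$, the rest of $\sigma$ is a matching of $K-1$ points whose law has the same form. Apply the induction hypothesis to it, with $s-r$ in place of $s$ and with the numbers
\[
a_j\big(4\ell(z_j-z_{j'})\big)^r\in[-1,1],\qquad j'\ne j,
\]
in place of the $a_{j'}$. Averaging the resulting polynomials over $j=\sigma(K)$ gives a polynomial $P_r$ of degree less than $s-r$, with $|P_r|\le2$ on $[0,\ell]$ and $|c_r(i)-P_r(x_i)|\le2^{r-s}$ for all $i<K$. Set
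\[
P(x)=\E\,a_{\sigma(K)}+\sum_{r\ge1}\frac1{r!}\Big(\frac{x-x_K}{4\ell}\Big)^rP_r(x).
\]
The terms with $r\ge s$ vanish, and $\deg P<s$. On $[0,\ell]$ we have $|P|\le1+2(e^{1/4}-1)<2$. The error is zero for $i=K$. For $i<K$ it is at most $\sum_{r\ge1}4^{-r}2^{r-s}/r!=(e^{1/2}-1)2^{-s}<2^{-s}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}

Fix an active block $B$ and let $I_B=\{i:N_i\in B\}$. By \eqref{eq:active} it suffices to prove
\begin{equation}\label{eq:target}
\E\Big[\one_\cE\sum_{i\in I_B}\Big(\sqrt{T_i}-\sqrt{\bar\theta(N_i)}\Big)^2\Big]\lesssim L^2.
\end{equation}
The joint mass function of $(\pi,N)$ is $\frac1{k!}\prod_if_{\theta^\star_{\pi(i)}}(N_i)$, which factors over the blocks. Hence, given $\cF$, the restriction of $\pi$ to $I_B$ is a bijection onto $\{j:Y_j\in B\}$ drawn with probability proportional to
\begin{equation}\label{eq:posterior}
\prod_{i\in I_B}f_{\theta^\star_{\pi(i)}}(N_i).
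\end{equation}

\paragraph{Case I: $B=\{y\}$ is a singleton.}
The weight \eqref{eq:posterior} is constant, so for $i\in I_B$ the estimate $T_i$ is the average of the rates $\theta_j^\star$ with $Y_j=y$. On $\cE$ the sum in \eqref{eq:target} therefore equals $(\sqrt S-\sqrt{S'})^2$, where
\[
S=\sum_{j\in J_B}\theta_j^\star\,\one\{Y_j=y\},\qquad S'=\sum_{j\in J_B}\bar\theta(y)\,\one\{Y_j=y\}.
\]
By \eqref{eq:sep}, $S$ and $S'$ have the same mean $\mu$. If $\mu=0$, both vanish. Otherwise, since $S$ is a sum of independent terms with values in $[0,\max W_B]$,
\[
\E(\sqrt S-\sqrt\mu)^2\le\Var(S)/\mu\le\max W_B\lesssim L.
\]
The same holds for $S'$, and \eqref{eq:target} follows.

\paragraph{Case II: $B$ is long.}
Let $\lambda=8\sqrt{bL}$ be the length of $W_B$, and put $D_i=(T_i-\bar\theta(N_i))/\lambda$ for $i\in I_B$. Since $\bar\theta\ge b/4$ on $B$,
\begin{equation}\label{eq:toD}
\Big(\sqrt{T_i}-\sqrt{\bar\theta(N_i)}\Big)^2\le\frac{\lambda^2D_i^2}{\bar\theta(N_i)}\le256\,L\,D_i^2.
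\end{equation}
Let $\mathcal H$ be the space of functions on $B$ spanned by $\bar\theta$ and the polynomials of degree less than $L$. For $h\in\mathcal H$ define
\[
F_h(j,y)=\one\{j\in J_B,\ y\in B\}\Big(2\,\frac{\theta_j^\star-\bar\theta(y)}\lambda\,h(y)-h(y)^2\Big).
\]
Each $h^2$ is a linear combination of $\bar\theta^2$, the functions $y^r\bar\theta(y)$ with $r<L$, and the monomials $y^r$ with $r<2L-1$. So all the $F_h$ lie in one non-random linear space $\mathcal V$ of dimension at most $4L+1$. By \eqref{eq:sep},
\[
\sum_j\E F_h(j,Y_j)=-\sum_{y\in B}\nu_B(y)h(y)^2.
\]
If $|h|\le3$ on $B$, then $|F_h(j,y)|\le5|h(y)|$ there, and so $Q(F_h)\le25\sum_{y\in B}\nu_B(y)h(y)^2$. Consequently, for every sample and every $h\in\mathcal H$ with $|h|\le3$,
\begin{equation}\label{eq:offset}
\sum_jF_h(j,Y_j)\le X:=\sup_{F\in\mathcal V}\Big\{Z(F)-\frac1{25}Q(F)\Big\}.
\end{equation}
By Lemma~\ref{lem:proj}, $X\ge0$ and $\E X\lesssim L$.

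We now choose $h$. On $\cE$, \eqref{eq:tilt} shows that the weight \eqref{eq:posterior} is proportional to
\[
\exp\Big(\sum_{i\in I_B}(N_i-b)\,z(\theta^\star_{\pi(i)})\Big).
\]
Apply Lemma~\ref{lem:swap} conditionally on $\cF$, with $x_i=N_i-b$, $z_j=z(\theta_j^\star)$, $a_j=(\theta_j^\star-b)/\lambda$ and $s=L$. It gives an $\cF$-measurable polynomial $P$, and we set
\[
h(y)=P(y-b)-\frac{\bar\theta(y)-b}\lambda.
\]
Then $h\in\mathcal H$, $|h|\le3$, and $|D_i-h(N_i)|\le2^{-L}$ for all $i\in I_B$. Reindexing by $j=\pi(i)$ and using $\E[\theta_i\mid\cF]=T_i$, we find that on $\cE$
\[
\E\Big[\sum_jF_h(j,Y_j)\;\Big|\;\cF\Big]=\sum_{i\in I_B}\big(2D_i\,h(N_i)-h(N_i)^2\big)\ge\sum_{i\in I_B}D_i^2-k4^{-L}.
\]
Since $\cE\in\cF$, this and \eqref{eq:offset} give $\E[\one_\cE\sum_{i\in I_B}D_i^2]\le1+\E X\lesssim L$. Together with \eqref{eq:toD}, this proves \eqref{eq:target} and completes the proof of Theorem~\ref{thm:general}.\qed

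\end{document}
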